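\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global averaging: the optimal growth condition]{Attractors and global averaging of reaction-diffusion equations in $\R^N$: the optimal growth condition}
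\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dissipative equations
\[
u_t=\dv(a(\omega t,x)\nabla u)-\lambda u+f(\omega t,x,u)+g(\omega t,x),\qquad x\in\R^N,
\]
with $g$ taking values in $L^2$. Antoci and Prizzi proved that the attractors are upper-semicontinuous in $H^1$ as $\omega\to+\infty$ when the data are almost periodic, $a$ and $f$ are independent of $x$, $f_u$ is bounded above, and $|f_u|\le C(1+|u|^\beta)$ with $(N-2)\beta\le2$. We show that the last two hypotheses can be replaced by the one-sided bound $f_u\le C(1+|u|^\beta)$ if and only if $(N-4)\beta<8$. More generally, we find the exact growth condition for upper-semicontinuity in $H^s$, $0<s<2$, in every dimension. In $L^2$ no growth condition is needed. The positive results require neither almost periodicity, nor continuity in time, nor uniqueness of solutions.
\end{abstract}

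\maketitle

\section{Introduction}

This paper is concerned with the long-time dynamics of the scalar equation
\begin{equation}\label{eq}
u_t=\dv(a(\omega t,x)\nabla u)-\lambda u+f(\omega t,x,u)+g(\omega t,x),\qquad x\in\R^N,
\end{equation}
when the frequency $\omega$ is large. Here $\lambda>0$, $uf\le0$, and $g$ takes values in $L^2(\R^N)$. If the data have mean values in time, the natural object of comparison is the autonomous equation
\begin{equation}\label{av}
u_t=\dv(\bar a(x)\nabla u)-\lambda u+\bar f(x,u)+\bar g(x).
\end{equation}

Local comparisons of this type were made by Hale and Verduyn Lunel \cite{HV}, and Ilyin \cite{Il} compared the global attractors of equations on bounded domains. Antoci and Prizzi \cite{AP} treated the whole space and an oscillating principal part. Their main theorem says that the uniform attractor of \eqref{eq} lies in any given $H^1$-neighbourhood of the attractor of \eqref{av} once $\omega$ is large. They take $a$ and $f$ independent of $x$, and all data almost periodic and H\"older continuous in time. They also assume both
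\begin{equation}\label{old}
f_u\le C\qquad\text{and}\qquad |f_u|\le C(1+|u|^\beta)\ \text{ with }(N-2)\beta\le2 .
\end{equation}

Prizzi \cite{Pr} later studied more general invariant sets under averaging. \'Cwiszewski and \L ukasiak \cite{CL} extended the finite-time result of \cite{AP} to abstract time-dependent sectorial operators, with a nonlinearity subordinated to the linear part. On bounded domains, Efendiev and Zelik \cite{EZ} obtained quantitative results for regular attractors, and Vishik and Chepyzhov \cite{VC} averaged trajectory attractors without assuming uniqueness (see \cite{BCC} for strong convergence in a related homogenization problem). Faster growth has also been studied apart from averaging. Wang \cite{W2} constructed attractors in $H^1(\R^N)$ for time-independent $f$ with $f_u\le C$ and matching upper and lower power bounds; see also \cite{Zh}. For autonomous systems with $f_u\le C$, Zelik \cite{Ze} identified $\beta=4/(N-4)$ as the critical exponent associated with the $H^2$ estimate, and Kostianko, Sun and Zelik \cite{KSZ} went beyond it. As far as we know, the range of nonlinearities for which the theorem of \cite{AP} is true has not been determined.

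Our purpose is to determine this range. We measure dissipation by an exponent $\alpha\ge0$ such that $uf\le-\lambda|u|^{2+\alpha}$; the sign conditions of \cite{AP} correspond to $\alpha=0$. We measure growth by a nondecreasing function $h\ge1$ such that
\begin{equation}\label{G}
|f(\tau,x,u)-m(\tau,u)|\le|u|\,h(|u|),
\end{equation}
where $m$ is nonincreasing in $u$ and may grow arbitrarily fast. If $f$ is independent of $x$, the one-sided bound $f_u\le h(|u|)$ implies \eqref{G}. The condition that governs convergence in $H^s$ is
\begin{equation}\label{C}
\begin{cases}
\text{no restriction on }h&\text{if }N\le3,\\[2pt]
h(r)\le Ce^{Cr}\text{ for some }C&\text{if }N=4,\\[2pt]
\displaystyle\int_1^\infty\frac{h(r)^s}{r^{1+2\kappa}}\,dr<\infty,\quad\kappa:=\max\Bigl\{\alpha,\frac4{N-4}\Bigr\},&\text{if }N\ge5.
\end{cases}
\end{equation}
We prove in Theorem \ref{main} that the attractors are always upper-semicontinuous in $L^2$. Under \eqref{C} they are upper-semicontinuous in $H^s$, provided that $0<s\le1$, or that $0<s<2$ and $m=0$. The data need only be measurable in time and have uniform mean values. Theorem \ref{counter} shows that neither \eqref{C} nor these ranges of $s$ can be improved (for $N\le3$ one can always take $m=0$). In each excluded case there are almost periodic data for which the averaged attractor is $\{0\}$, while the attractors of \eqref{eq} are not even bounded in $H^s$ as $\omega\to+\infty$.

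In particular, \eqref{old} can be replaced by $f_u\le C(1+|u|^\beta)$ exactly when $(N-4)\beta<8$. Thus either half of \eqref{old} suffices by itself, and the sign condition alone suffices if and only if $N\le3$.

Condition \eqref{C} has a simple interpretation when $N\ge5$. The part of a solution at height $M$ has $L^2$ norm at most of order $M^{-\kappa}$, and the reaction can make it oscillate at frequency $h(M)^{1/2}$. The integral adds up the squared $H^s$ norms of these parts.

The variation of constants argument of \cite{AP} is not available here, since $f(u)$ need not be square integrable. Instead, we use a pointwise barrier to compare $u$ with solutions of a monotone equation over short times. We then steer a single solution of that equation towards $u$ by a linear feedback of increasing strength. This device is inspired by the ``nudging'' used in data assimilation \cite{AOT}. We also use the truncation method of Stampacchia \cite{St}, the tail estimates of Wang \cite{W1}, and the uniform attractors of Chepyzhov and Vishik \cite{CV}. The passage from compactness to upper-semicontinuity follows the scheme of \cite{AP}.

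Section 2 contains the hypotheses and the a priori estimates. In Section 3 we prove compactness in $L^2$ and in $H^s$ and construct the attractors. Section 4 treats the limit $\omega\to+\infty$, and Section 5 contains the counterexamples. Our method relies on the maximum principle and is confined to scalar equations. We do not address lower-semicontinuity or rates of convergence.

\section{Preliminaries}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2=L^2(\R^N)$. We put $\|v\|_{H^s}=+\infty$ if $v\notin H^s$, so that the $H^s$ norm is lower semicontinuous on $L^2$. The truncation of $r\in\R$ to $[-n,n]$ is denoted by $[r]_n$.

Fix $\lambda>0$, $\alpha\ge0$, $\nu\in(0,1]$, a nondecreasing function $L\colon[0,\infty)\to[1,\infty)$ and a compact set $K\subset L^2$. A \emph{symbol} is a triple $\sigma=(a,f,g)$ of measurable functions, where $a$ is a symmetric matrix. Let $\cS$ be the class of symbols that satisfy, almost everywhere,
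\begin{gather}
\nu|\xi|^2\le a(\tau,x)\xi\cdot\xi\le\nu^{-1}|\xi|^2,\qquad|a(\tau,x)-a(\tau,y)|\le\nu^{-1}|x-y|,\label{ha}\\
|f(\tau,x,u)-f(\tau,x,v)|\le L(R)|u-v|\quad\text{for }|u|,|v|\le R,\label{lip}\\
uf(\tau,x,u)\le-\lambda|u|^{2+\alpha},\qquad g(\tau,\cdot)\in K.\label{diss}
\end{gather}
In particular $f(\tau,x,0)=0$. The equation of \cite{AP} has $uf\le0$ and a term $-a_0(\tau)u$ with $a_0\ge\lambda_0>0$. It is covered by taking $\alpha=0$, $\lambda=\lambda_0/2$, and $f-(a_0-\lambda)u$ in place of $f$.

Given a nondecreasing $h\colon[0,\infty)\to[1,\infty)$, let $\cS_h$ consist of those $\sigma\in\cS$ for which \eqref{G} holds with some measurable $m(\tau,u)$ that is nonincreasing in $u$, vanishes at $u=0$ and satisfies \eqref{lip}. Let $\cS_h^0$ be the subclass where one can take $m=0$. Note that $\cS=\cS_L^0$. If $f$ is independent of $x$ and $f_u\le h(|u|)$, then $m=f-\int_0^uh(|r|)\,dr$ shows that $\sigma\in\cS_h$, after $L$ is replaced by $L+h$.

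These classes are invariant under time translations and under $\sigma\mapsto\sigma^\omega:=\sigma(\omega\,\cdot)$. We may therefore take $\omega=1$ in the estimates, as long as the constants depend only on the class. Put
\[
\cP u:=u_t-\dv(a\nabla u)+\lambda u .
\]

\begin{definition}
A $\sigma$-solution on an interval $I$ is a function $u\in C(I,L^2)$ such that $u\in L^2(J,H^1)$ and $uf(u)\in L^1(J\times\R^N)$ for each compact $J\subset I$, and $\cP u=f(u)+g$ in distributions. Here $f(u)$ stands for $f(t,x,u(t,x))$.
\end{definition}

The solutions of \eqref{eq} are the $\sigma^\omega$-solutions. They are not assumed to be unique, and our results apply to all of them. Splitting at $|u|=1$ shows that $f(u)\in(L^1+L^2)(J\times\R^N)$.

\begin{lemma}\label{mp}
Let $J=[t_0,t_1]$, $y\in C(J,L^2)\cap L^2(J,H^1)$ and $\cP y=F\in(L^1+L^2)(J\times\R^N)$. Let $M,c\ge0$, $G\in L^2(J,L^2)$ and $Y=(y-M)_+$. If $F\le G-cY$ on $\{y>M\}$, then, in the sense of distributions in $t$,
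\[
\frac12\frac d{dt}\|Y\|^2+\nu\|\nabla Y\|^2+(\lambda+c)\|Y\|^2\le\langle G,Y\rangle .
\]
In particular, if $y(t_0)\le M$ and $F\le0$ on $\{y>M\}$, then $y\le M$.
\end{lemma}

\begin{proof}
Let $b$ be bounded and Lipschitz with $b(0)=0$, and let $B(r)=\int_0^rb$. The mollifications $y_\epsilon$ of $y$ in $x$ belong to $W^{1,1}(J,L^2)$, so we may multiply the mollified equation by $b(y_\epsilon)$. Along a subsequence, $b(y_\epsilon)\to b(y)$ weakly in $L^2(J,H^1)$ and boundedly almost everywhere. Hence
\[
\frac d{dt}\int B(y)+\int a\nabla y\cdot\nabla b(y)+\lambda\int y\,b(y)=\int Fb(y).
\]
Take $b(r)=[(r-M)_+]_n$, use the bound on $F$, and let $n\to\infty$.
\end{proof}

We call the last assertion of the lemma the \emph{maximum principle}. The choice $b(r)=[r]_n$ in its proof shows that every solution satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+\langle a\nabla u,\nabla u\rangle+\lambda\|u\|^2+\int|uf(u)|=\langle g,u\rangle .
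\end{equation}

Let $V(t,t_0)$ be the linear process generated by $\cP v=0$. It preserves positivity, and
\begin{equation}\label{nash}
\|V(t,t_0)v\|\le e^{-\lambda(t-t_0)}\|v\|,\qquad\|V(t,t_0)v\|_{L^\infty}\le C(t-t_0)^{-N/4}\|v\|.
\end{equation}
The second inequality is Nash's estimate \cite{Na}. If $\cP v=F\in L^2(J,L^2)$ and $v(t_0)\in H^1$, then difference quotients and \eqref{ha} give $v\in C(J,H^1)\cap L^2(J,H^2)$ and
\begin{equation}\label{diff}
\cP\partial_iv=\dv\bigl(Fe_i+(\partial_ia)\nabla v\bigr).
\end{equation}
The energy estimates for $V(t,t_0)v$, for its gradient, and for $V(t,t_0)v-v$ then yield, for $0<t-t_0\le1$,
\begin{equation}\label{lin}
\|V(t,t_0)v\|_{H^1}\le C(t-t_0)^{-1/2}\|v\|,\qquad\|V(t,t_0)v-v\|\le C(t-t_0)^{1/2}\|v\|_{H^1}.
\end{equation}

Our first estimate concerns the large values of solutions. For $M\ge0$ let
\[
\psi(M):=\sup\bigl\|\bigl(\pm u(t)-V(t,0)|u(0)|-M\bigr)_+\bigr\|,
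\]
where the supremum is over both signs, all $\sigma\in\cS$, all $t\ge0$ and all $\sigma$-solutions on $[0,t]$.

\begin{lemma}\label{levels}
The function $\psi$ is finite and nonincreasing. If $N\le3$, it vanishes for large $M$. If $N=4$, then $e^{cM}\psi(M)\to0$ as $M\to\infty$ for every $c$. If $N\ge5$, then $\psi(M)\le CM^{-\kappa}$.
\end{lemma}

\begin{proof}
Let $y=\pm u-V(\cdot,0)|u(0)|$ and $Y=(y-M)_+$, so that $Y(0)=0$. On $\{y>M\}$ we have $\pm u\ge M+Y$, and hence $\cP y\le|g|-\lambda M^\alpha Y$. Lemma \ref{mp} gives $\psi(0)\le C$ and $\psi(M)\le CM^{-\alpha}$.

For $0\le M'<M$, the set $\{y(t)>M\}$ has measure at most $\psi(M')^2/(M-M')^2$. We insert the Faber--Krahn inequality $\|Y\|\le C|\{Y>0\}|^{1/N}\|\nabla Y\|$ in Lemma \ref{mp} and obtain
\[
\psi(M)\le C\eta(M)\Bigl(\frac{\psi(M')}{M-M'}\Bigr)^{4/N},\qquad
\eta(M):=\sup\bigl\{\|g\one_E\|:g\in K,\ |E|\le\psi(0)^2M^{-2}\bigr\}.
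\]
Since $K$ is compact, $\eta$ is bounded and tends to $0$ at infinity.

If $N\le3$, put $M_j=d(1-2^{-j})$. Then $\psi(M_{j+1})\le C(2^j\psi(M_j)/d)^{4/N}$ with $4/N>1$, so $\psi(M_j)\to0$ if $d$ is large. If $N=4$, use $\psi(M)\le C\eta(M)\psi(M-1)$. If $N\ge5$, the numbers $b_j=2^{4j/(N-4)}\psi(2^j)$ satisfy $b_{j+1}\le Cb_j^{4/N}$, and are therefore bounded.
\end{proof}

By \eqref{nash}, there are a constant $C_0$ and, for each $R$, a time $T(R)$ such that every solution with $\|u(0)\|\le R$ satisfies
\begin{equation}\label{abs}
\|u(t)\|\le C_0,\qquad\|(|u(t)|-M)_+\|\le2\psi(M-1)\qquad\text{for }t\ge T(R),\ M\ge1 .
\end{equation}
Next we give a version of the tail estimate of \cite{W1}.

\begin{lemma}\label{tail}
If $\|u(0)\|\le R$, then for all $t\ge0$ and $k>0$,
\[
\int_{|x|>2k}u(t)^2\le e^{-\lambda t}\int_{|x|>k}u(0)^2+C\sup_{g\in K}\int_{|x|>k}g^2+\frac{C(1+R^2)}{k^2}.
\]
\end{lemma}

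\begin{proof}
Let $\cP w=|g|$ and $w(0)=|u(0)|$. Then $\|w(t)\|\le R+C$, and $|u|\le w$ by the maximum principle. Let $\theta=\min\{1,(|x|/k-1)_+\}$ and test the equation for $w$ with $\theta^2w$. Since $a\nabla w\cdot\nabla(\theta^2w)\ge-w^2a\nabla\theta\cdot\nabla\theta$, we get
\[
\frac d{dt}\|\theta w\|^2+\lambda\|\theta w\|^2\le\lambda^{-1}\|\theta g\|^2+Ck^{-2}\|w\|^2 .
\]
The assertion follows by integration.
\end{proof}

The next lemma is the basic tool of the paper. Its point is that the growth of $f$ above the level $2M$ does not enter the estimate.

\begin{lemma}\label{key}
Let $\sigma\in\cS_h$, let $u$ be a $\sigma$-solution on $[t_0,t]$, and let $n\ge2M>0$. Put $m_n(v):=m(\cdot,[v]_n)$, and let $v$ solve $\cP v=m_n(v)$ with $v(t_0)=u(t_0)$. Then
\[
\|u(t)-v(t)\|\le4\|(|u(t_0)|-M)_+\|+4\int_{t_0}^t\Bigl(\|g\|+\bigl\|u\,h(|u|)\one_{\{|u|\le2M\}}\bigr\|\Bigr).
\]
\end{lemma}

\begin{proof}
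The function $v$ exists because $m_n$ is globally Lipschitz. Define $z\ge0$ by
\[
\cP z=|g|+|u|h(|u|)\one_{\{|u|\le2M\}},\qquad z(t_0)=(|u(t_0)|-M)_+ .
\]
Since $uf(u)\le0$ and $vm_n(v)\le0$, the maximum principle gives $|u|,|v|\le M+z$.

Consider $y=u-v-4z$. Where $y>0$, we have $u>v$ and $4z<2M+2z$. Hence $z<M$ and $|u|<2M$ there, so that
\[
f(u)-m_n(v)\le f(u)-m_n(u)\le|u|h(|u|)\one_{\{|u|\le2M\}} .
\]
Thus $\cP y\le0$ on $\{y>0\}$, and $y\le0$. The same argument applies to $v-u-4z$. So $|u-v|\le4z$, and Duhamel's formula for $z$ finishes the proof.
\end{proof}

\section{Existence of the attractors}

We first establish compactness in $L^2$, for which no growth condition is needed.

\begin{lemma}\label{comp}
Let $\sigma_n\in\cS$, let $u_n$ be $\sigma_n$-solutions on $[0,\infty)$, and let $t_n\ge0$. Assume that either
\begin{enumerate}
\item $\|u_n(0)\|\le R$ and $t_n\to\infty$, or
\item $u_n(0)=u_0$ for all $n$.
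\end{enumerate}
Then $(u_n(t_n))$ is precompact in $L^2$, and $\|u_n(t_n+\delta_n)-u_n(t_n)\|\to0$ whenever $\delta_n\to0^+$.
\end{lemma}

\begin{proof}
Consider times $t\ge T(R)$ in case (1) and $t\ge0$ in case (2). Then $u_n(t)$ is bounded in $L^2$, and $\|(|u_n(t)|-M)_+\|\to0$ as $M\to\infty$, uniformly in $n$ and $t$. In case (1) this is \eqref{abs}. In case (2), Lemma \ref{mp} applied to $V_n(\cdot,0)|u_0|$ gives
\[
\|(|u_n(t)|-2M)_+\|\le2\psi(M)+\|(|u_0|-M)_+\| .
\]
Lemma \ref{key}, with $m=0$ and $h=L$, now provides a nondecreasing function $\epsilon$ with $\epsilon(0^+)=0$ such that
\begin{equation}\label{short}
\|u_n(t+\delta)-V_n(t+\delta,t)u_n(t)\|\le\epsilon(\delta).
\end{equation}
Moreover, by \eqref{lin}, $V_n(t+\delta,t)v\to v$ as $\delta\to0$, uniformly in $n$, in $t$, and for $v$ in compact subsets of $L^2$.

Fix a small $\delta$. By \eqref{short} and \eqref{lin}, all but finitely many of the $u_n(t_n)$ with $t_n\ge\delta$ lie within $\epsilon(\delta)$ of a bounded subset of $H^1$. In case (2), those with $t_n<\delta$ are uniformly close to $u_0$. Lemma \ref{tail} and Rellich's theorem show that the sequence is totally bounded. The last assertion then follows from \eqref{short}.
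\end{proof}

For symbols in $\cS$ we write $\sigma_n\weakto\sigma$ if $a_n\to a$, $g_n\to g$ and $f_n(\cdot,\cdot,r)\to f(\cdot,\cdot,r)$ for each $r\in\R$, in the sense of distributions on $\R\times\R^N$.

\begin{lemma}\label{closed}
Let $\sigma_n\weakto\sigma$ in $\cS$, and let $u_n$ be $\sigma_n$-solutions on a compact interval $J$. If $u_n\to u$ in $C(J,L^2)$, then $u$ is a $\sigma$-solution.
\end{lemma}

\begin{proof}
By \eqref{energy}, $u_n$ is bounded in $L^2(J,H^1)$ and $\iint|u_nf_n(u_n)|\le C$. For a test function $\varphi$, the functions $\dv(a_n\nabla\varphi)$ are bounded in $L^2$, so they converge weakly to $\dv(a\nabla\varphi)$. This takes care of the principal part.

Let $\zeta\in C_c^\infty(\R)$. The functions $\zeta(r)f_n(t,x,r)$ are uniformly bounded and uniformly Lipschitz in $r$, and for each $r$ they converge weakly-$*$ in $L^\infty$. Approximating $u$ by simple functions, we see that $\zeta(u_n)f_n(u_n)\to\zeta(u)f(u)$ in distributions.

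Let $0\le\chi\le1$ be a cut-off function equal to $1$ on $[-1,1]$. The choice $\zeta(r)=-r\chi(r/R)$ and Fatou's lemma give $\iint|uf(u)|\le C$. The choice $\zeta(r)=\chi(r/R)$ gives $f_n(u_n)\to f(u)$ in distributions, because the remainders have $L^1$ norm at most $C/R$.
\end{proof}

Let $\cK^\sigma(0)$ be the set of the values $u(0)$ of all \emph{full bounded} $\sigma$-solutions, that is, of solutions on $\R$ that are bounded in $L^2$. By \eqref{abs}, such solutions satisfy $\|u(t)\|\le C_0$.

\begin{proposition}\label{limit}
Let $\sigma\in\cS$.
\begin{enumerate}
\item Every $u_0\in L^2$ is the initial value of a $\sigma$-solution on $[0,\infty)$.
\item In case (1) of Lemma \ref{comp}, suppose that $\sigma_n(t_n+\cdot)\weakto\sigma$. Then a subsequence of $u_n(t_n)$ converges in $L^2$ to a point of $\cK^\sigma(0)$.
\item The set $\cK^\sigma(0)$ is not empty. If $\sigma_n\weakto\sigma$ in $\cS$ and $v_n\in\cK^{\sigma_n}(0)$, then a subsequence of $v_n$ converges in $L^2$ to a point of $\cK^\sigma(0)$.
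\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $f_n(u)=f([u]_n)+\lambda|[u]_n|^\alpha[u]_n-\lambda|u|^\alpha u$. This is a globally Lipschitz perturbation of $-\lambda|u|^\alpha u$, so the corresponding Cauchy problem is solvable by the monotonicity method \cite[Ch.~2]{Li}. After enlarging $L$, we have $(a,f_n,g)\weakto\sigma$ in $\cS$. Now apply Lemma \ref{comp}, the Arzel\`a--Ascoli theorem and Lemma \ref{closed}.

(2) By the same three results, a subsequence of $u_n(t_n+\cdot)$ converges locally uniformly on $\R$ to a $\sigma$-solution. The limit is bounded by \eqref{abs}.

(3) Apply (2), after a time translation, to solutions starting at time $-n$.
\end{proof}

We turn to compactness in $H^s$. We say that a set $\Sigma\subset\cS$ satisfies $(H_s)$ if there is a function $h$ obeying \eqref{C} such that
\[
\text{either }\ 0<s\le1\text{ and }\Sigma\subset\cS_h,\qquad\text{or }\ 0<s<2\text{ and }\Sigma\subset\cS_h^0 .
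\]
Let $Q_k$ denote the Fourier projection onto $\{|\xi|^2\ge2^k\}$.

\begin{proposition}\label{high}
Assume $(H_s)$. There is a sequence $\eps_k\to0$, depending only on $\cS$, $h$ and $s$, such that
\[
\|Q_ku(t)\|_{H^s}\le\eps_k\qquad\text{for all }k\ge1
\]
whenever $\sigma\in\Sigma$, $u$ is a $\sigma$-solution with $\|u(0)\|\le R$, and $t\ge T(R)+1$.
\end{proposition}

\begin{proof}
We translate time so that \eqref{abs} holds on $[-1,0]$, and estimate $u(0)$. Put $t_k=-2^{-k}$ for $k\ge0$. Adding $\log(1+r)$ to $h$, we may assume that $h$ is unbounded.

\emph{Step 1. Approximation on $[t_k,0]$.} For $i\ge1$ put $h_i=h(2^{i+2})$ and $p_i=4\psi(2^{i-1}-1)$. By \eqref{abs}, Lemma \ref{levels} and \eqref{C},
\begin{equation}\label{pi}
\|u(t)\one_{\{|u(t)|>2^i\}}\|\le p_i\quad\text{on }[-1,0],\qquad\sum_ih_i^sp_i^2<\infty .
\end{equation}
Let $j(k)$ be the least $j\ge1$ with $h_j>2^k$. Fix an integer $l\ge1$ and a number $n\ge2^{j(l)+1}$. No constant below depends on $l$ or $n$.

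For $k\le l$, let $v_k$ solve $\cP v_k=m_n(v_k)$ with $v_k(t_k)=u(t_k)$. We apply Lemma \ref{key} with $M=2^{j(k)}$. If $2\le i\le j(k)$ and $2^i<|u|\le2^{i+1}$, then $h(|u|)\le h_{i-1}\le\min\{2^k,h_i\}$. These level sets are disjoint, and $2^{-k}h_{j(k)}>1$. Therefore
\[
\sup_{[t_k,0]}\|u-v_k\|\le c_k,\qquad\text{where}\quad c_k^2:=C\Bigl(4^{-k}+\sum_i\min\{1,2^{-k}h_i\}^2p_i^2\Bigr).
\]
Since $0<s<2$, we have $\sum_k2^{ks}\min\{1,2^{-k}h_i\}^2\le Ch_i^s$. Hence $\sum_k2^{ks}c_k^2<\infty$.

\emph{Step 2. The feedback.} Define $v$ by $v(-1)=0$ and
\[
\cP v=m_n(v)+G,\qquad
G=\begin{cases}2^{k+1}(v_k-v)&\text{on }(t_k,t_{k+1}),\ k<l,\\0&\text{on }(t_l,0).\end{cases}
\]
As $m_n$ is nonincreasing, $\|v(t)-v_k(t)\|\le e^{-2^{k+1}(t-t_k)}\|v(t_k)-u(t_k)\|$ on $[t_k,t_{k+1}]$ for $k<l$. Put $d_0=C_0$ and $d_{k+1}=d_k/e+c_k$. By induction $\|v(t_k)-u(t_k)\|\le d_k$ for $k\le l$. Consequently
\begin{equation}\label{dk}
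\|G\|\le2^{k+1}d_k\ \text{ on }(t_k,t_{k+1}),\qquad\|v(0)-u(0)\|\le d_l+c_l,\qquad\sum_k2^{ks}d_k^2<\infty .
\end{equation}
The series converges because $2^{s/2}<e$. In particular, $v(0)\to u(0)$ in $L^2$ as $l\to\infty$.

By \eqref{diff}, each derivative $q=\partial_iv$ solves
\[
\cP q+Wq=\dv\Phi,\qquad\Phi=Ge_i+(\partial_ia)\nabla v,
\]
where $\partial_i(m_n(v))=-Wq$. Here $W$ is bounded, $W\ge0$, and $W\le L(\Lambda)$ on $\{|v|<\Lambda\}$ for every $\Lambda>0$. The energy estimate and Gronwall's lemma give
\begin{equation}\label{vH1}
\sup_{[-1,0]}\|v\|_{H^1}^2\le C\int_{-1}^0\|G\|^2\le C\sum_{k<l}2^kd_k^2 .
\end{equation}

\emph{Step 3. The case $s<1$.} By \eqref{dk} and \eqref{vH1},
\[
\|Q_lu(0)\|^2\le b_l:=2(d_l+c_l)^2+C2^{-l}\sum_{k<l}2^kd_k^2 .
\]
Since $s<1$, the series $\sum_l2^{ls}b_l$ converges. Thus $\|Q_ku(0)\|_{H^s}^2\le C\sum_{l\ge k}2^{ls}b_l\to0$.

\emph{Step 4. The case $s=1$.} Now \eqref{vH1} is bounded independently of $l$. By \eqref{dk}, $\int_{-\delta}^0\|\Phi\|^2\le\eta(\delta)$ for a function $\eta$ that is independent of $l$ and $u$ and satisfies $\eta(0^+)=0$.

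Let $q_1$ solve $\cP q_1+Wq_1=0$ with $q_1(-\delta)=q(-\delta)$. Then $\|q(0)-q_1(0)\|^2\le C\eta(\delta)$. The maximum principle gives $|q_1|\le V(\cdot,-\delta)|q(-\delta)|$. Hence $\|q_1\|\le C$, and $|q_1|\le B:=C\delta^{-N/4}$ on $[-\delta/2,0]$.

Take $0<\delta'<\delta/2$ and put $q_2=V(\cdot,-\delta')q_1(-\delta')$, so that $|q_2|\le B$. For $\Lambda>0$ define $z_1,z_2\ge0$ by
\[
\cP z_1=|G|,\quad z_1(-1)=0,\qquad\cP z_2=L(\Lambda)|q_1|,\quad z_2(-\delta')=0 .
\]
Then $|v|\le z_1$, $\|z_1\|\le C$ and $\|z_2\|\le CL(\Lambda)\delta'$. On $[-\delta',0]$ consider
\[
y=\pm(q_1-q_2)-2B\Lambda^{-1}z_1-z_2 .
\]
Where $y>0$ we have $z_1<\Lambda$, hence $W\le L(\Lambda)$, hence $\cP y\le0$. So $y\le0$. Using \eqref{lin} for $q_2$, we conclude that
\[
\|Q_kq(0)\|\le C\bigl(\eta(\delta)^{1/2}+B\Lambda^{-1}+L(\Lambda)\delta'+(2^k\delta')^{-1/2}\bigr).
\]
We make this arbitrarily small by choosing $\delta$, $\Lambda$, $\delta'$ and $k$, in this order. The choices do not depend on $l$, so we may let $l\to\infty$.

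\emph{Step 5. The case $1<s<2$.} Here $m=0$, and \eqref{vH1} is again bounded. Let $P_j$ be the Fourier multiplier $\zeta(2^{-j}|\xi|^2)$, where $\zeta\in C_c^\infty(1/2,4)$ equals $1$ on $[1,2]$. Since $a$ is Lipschitz in $x$, Young's inequality shows that the commutator $[P_j,a]$ has norm at most $C2^{-j/2}$ on $L^2$. The energy estimate for $\cP P_jv=P_jG+\dv([P_j,a]\nabla v)$ gives
\[
\|P_jv(0)\|\le C\int_{-1}^0e^{c2^jt}(1+\|G\|)\,dt\le C2^{-j}+C\sum_ke^{-c2^{j-k-1}}d_k
\]
for some $c>0$. Letting $l\to\infty$, we get the same bound for $\|P_ju(0)\|$. After multiplication by $2^{js/2}$, the right-hand side is a fixed sequence in $\ell^2$. Indeed, $s<2$, and the sum becomes the convolution of $(2^{ks/2}d_k)\in\ell^2$ with $(2^{is/2}e^{-c2^{i-1}})\in\ell^1(\mathbb Z)$. This proves the assertion.
\end{proof}

Now let $\Sigma\subset\cS$ be nonempty and invariant under time translations. We adapt the definition of \cite{CV} to equations without uniqueness.

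\begin{definition}
A compact set $\cA_\omega^\Sigma\subset H^s$ is the $\Sigma$-uniform attractor of \eqref{eq} in $H^s$ if it is the smallest closed subset of $H^s$ with the following property. For each $R$, $\dist_{H^s}(u(t),\cA_\omega^\Sigma)\to0$ as $t\to\infty$, uniformly over all $\sigma\in\Sigma$ and all $\sigma^\omega$-solutions with $\|u(0)\|\le R$.
\end{definition}

\begin{theorem}\label{exist}
For every $\omega>0$, equation \eqref{eq} has a $\Sigma$-uniform attractor $\cA_\omega^\Sigma$ in $L^2$. It contains $\cK^{\sigma^\omega}(0)$ for all $\sigma\in\Sigma$, and it equals $\cK^\sigma(0)$ if $\Sigma$ consists of one time-independent symbol $\sigma$. If $\Sigma$ satisfies $(H_s)$, the same set is the $\Sigma$-uniform attractor in $H^s$.
\end{theorem}

\begin{proof}
Let $\cA_\omega^\Sigma$ be the set of $L^2$-limits of sequences $u_n(t_n)$, where $t_n\to\infty$, $u_n$ is a $\sigma_n^\omega$-solution, $\sigma_n\in\Sigma$, and $u_n(0)$ is bounded. By \eqref{abs} and translation invariance we may require $\|u_n(0)\|\le C_0$. Lemma \ref{comp} shows that this set is attracting and, by a diagonal argument, compact. It lies in every closed attracting set, and it contains the values of all full bounded solutions. The assertion about a time-independent symbol follows from Proposition \ref{limit}(2).

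Under $(H_s)$, the $L^2$-closed set $\mathcal Y=\{v:\|Q_kv\|_{H^s}\le\eps_k\text{ for all }k\}$ contains $u(t)$ for $t\ge T(R)+1$. Hence it contains $\cA_\omega^\Sigma$. For $v,v'\in\mathcal Y$ and every $k$,
\begin{equation}\label{equiv}
\|v-v'\|_{H^s}\le C2^{ks/2}\|v-v'\|+2\eps_k .
\end{equation}
So compactness and attraction hold in $H^s$ as well.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{AP}, solutions are unique by Lemma \ref{mp}, and they enter a bounded subset of $H^1$ by Proposition \ref{high}. So $\cA_\omega^\Sigma$ is the attractor constructed there.
\end{remark}

\section{Behaviour as $\omega\to+\infty$}

We keep the set $\Sigma$ of Section 3. In place of almost periodicity we assume only that mean values exist:
\begin{itemize}
\item[(M)] There is a time-independent $\bar\sigma=(\bar a,\bar f,\bar g)\in\cS$ such that
\[
\lim_{T\to\infty}\sup_{\sigma\in\Sigma}\Bigl|\frac1T\int_0^T\!\!\int_{\R^N}\bigl(b(\tau,x)-\bar b(x)\bigr)\varphi(x)\,dx\,d\tau\Bigr|=0
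\]
for every $\varphi\in C_c^\infty(\R^N)$, where $b$ is any of $a_{ij}$, $g$ and $f(\cdot,\cdot,r)$, $r\in\R$.
\end{itemize}
Condition (M) holds, with $K$ taken convex, for the hull of an almost periodic symbol \cite{LZ}, and for the product of hulls used in \cite{AP}. We denote by $\cA=\cK^{\bar\sigma}(0)$ the attractor of \eqref{av}.

\begin{lemma}\label{mean}
If $\sigma_n\in\Sigma$ and $\omega_n\to+\infty$, then $\sigma_n^{\omega_n}\weakto\bar\sigma$. If $\Sigma$ is contained in $\cS_h$ or in $\cS_h^0$, then $\bar\sigma$ belongs to the same class.
\end{lemma}

\begin{proof}
The average of $b_n(\omega_nt,\cdot)$ over a bounded interval $J$ is the average of a translate of $b_n$ over $[0,\omega_n|J|]$. So (M) gives convergence against the functions $\one_J(t)\varphi(x)$. This suffices by density, since the sequences are bounded in $L^2_{\rm loc}$.

For the second assertion fix $\sigma\in\Sigma$. By the Arzel\`a--Ascoli theorem, $T^{-1}\int_0^Tm(\tau,\cdot)\,d\tau$ converges locally uniformly along some sequence $T\to\infty$. The limit $\bar m$ is nonincreasing, vanishes at $0$ and satisfies \eqref{lip}. Averaging \eqref{G} gives the same inequality for $\bar f-\bar m$.
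\end{proof}

We can now prove the positive half of the result described in the Introduction.

\begin{theorem}\label{main}
Let $\Sigma\subset\cS$ be nonempty and translation invariant, and assume {\rm(M)}. Then
\begin{equation}\label{usc}
\lim_{\omega\to+\infty}\ \sup_{v\in\cA_\omega^\Sigma}\dist_{H^s}(v,\cA)=0
\end{equation}
holds for $s=0$, and for every $s$ such that $\Sigma$ satisfies $(H_s)$.
\end{theorem}

\begin{proof}
Let $\omega_n\to+\infty$ and $v_n\in\cA_{\omega_n}^\Sigma$. There are $\sigma_n\in\Sigma$, $t_n\ge n$ and $\sigma_n^{\omega_n}$-solutions $u_n$ with $\|u_n(0)\|\le C_0$ and $\|u_n(t_n)-v_n\|\le1/n$. By translation invariance and Lemma \ref{mean}, $\sigma_n^{\omega_n}(t_n+\cdot)\weakto\bar\sigma$. Proposition \ref{limit}(2) shows that a subsequence of $v_n$ converges in $L^2$ to a point of $\cA$. This proves the case $s=0$.

Under $(H_s)$, the set $\mathcal Y$ does not depend on $\omega$, and it contains $\cA$ by Lemma \ref{mean}. By \eqref{equiv}, the subsequence converges in $H^s$.
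\end{proof}

\begin{remark}
For $h(r)=C(1+r^\beta)$, condition \eqref{C} always holds if $N\le4$, and reads $s\beta<2\kappa$ if $N\ge5$. For example, if \eqref{diss} is accompanied by the matching bound $|f|\le C(|u|+|u|^{1+\alpha})$, then \eqref{usc} holds for all $s<2$, all $N$ and all $\alpha$, with no monotonicity assumption.
\end{remark}

\section{Optimality of the growth condition}

We shall construct counterexamples in each of the following cases:
\begin{itemize}
\item[(a)] $0<s<2$, and $h$ violates \eqref{C};
\item[(b)] $1<s<2$ and $N\ge4$, with a nonincreasing $f$;
\item[(c)] $s=2$, with $N$ arbitrary.
\end{itemize}
We first produce a large $H^s$ norm with a small force acting for a short time. Then we combine infinitely many such pulses into an almost periodic symbol.

We call the numbers $8,8^2,8^3,\dots$ \emph{levels}. Fix a smooth, odd, nonincreasing function $f_0$ that is constant on $[M/2,2M]$ for each level $M$ and satisfies
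\[
uf_0(u)\le-\lambda|u|^{2+\alpha},\qquad|f_0^{(i)}(u)|\le C(1+|u|)^{1+\alpha-i}\quad(i=0,1,2).
\]
Fix a smooth nondecreasing $\rho$ with $\rho=0$ on $(-\infty,-1]$ and $\rho=1$ on $[-1/2,\infty)$. Fix also a cut-off function $0\le\chi\le1$, supported in $[-2,2]^N$ and equal to $1$ on $[-1,1]^N$. We take $\chi$ to be the square of a smooth function, so that $|\nabla\chi|^2\le C\chi$. For a level $M$ we write
\[
B(t):=M+tf_0(M),\qquad E[U]:=U_t-\Delta U-f_0(U).
\]

\begin{lemma}\label{bump}
Let $N\ge4$. There are constants $c_0,C>0$ such that the following holds for every $\delta\in(0,1)$ and all sufficiently large levels $M$. Put
\begin{align*}
r&=\delta M^{-2(1+\kappa)/N},&T&=c_0\delta^2M^{-\kappa}&&\text{if }N\ge5,\\
r&=4^{-\lceil M/\delta\rceil},&T&=c_0r^2&&\text{if }N=4 .
\end{align*}
Then $T|f_0(M)|\le M/10$, and there is a smooth, compactly supported function $U^0$ on $[-1,0]\times\R^N$ such that $|U^0|\le2M$, $U^0=0$ for $t\le-1/2$, and $U^0=B(t)$ on $[-T/2,0]\times[-r,r]^N$. If $N=4$, then $\|E[U^0](t)\|\le C\delta$. If $N\ge5$, then $U^0$ is supported in $[-T,0]\times[-2r,2r]^N$ and
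\begin{equation}\label{res}
\|E[U^0](t)\|\le C\delta^{1/2}|t|/T .
\end{equation}
\end{lemma}

\begin{proof}
Let $N\ge5$. By the definition of $\kappa$, we have $T\le c_0\min\{r^2,M^{-\alpha}\}$. Put
\[
b=M\chi(x/r),\qquad b_1=\Delta b+f_0(b),\qquad U^0=\rho(t/T)(b+tb_1).
\]
Since $|b_1|\le CM(r^{-2}+M^\alpha)$, we can fix $c_0$ so that $T|b_1|\le M/10$. Using $|\nabla b|^2\le CMb/r^2$, we also get $|\Delta b_1|\le CM/T^2$. For $t\ge-T/2$,
\[
E[U^0]=-t\Delta b_1+f_0(b)-f_0(b+tb_1),
\]
while $|E[U^0]|\le CM/T$ on $[-T,-T/2]$. So $|E[U^0]|\le CM|t|/T^2$ throughout. This gives \eqref{res}, because $Mr^{N/2}/T=c_0^{-1}\delta^{N/2-2}$.

Let $N=4$ and $n=\lceil M/\delta\rceil$. Put $w=\rho(t/c_0)(\chi+t\Delta\chi)$, with $c_0\le1$ so small that $|w|\le1.1$, and
\[
U^0(t,x)=\frac{B(t)}n\sum_{i=n+1}^{2n}w(4^it,2^ix).
\]
The heat operator applied to $w(4^it,2^ix)$ has $L^2(\R^4)$ norm at most $C4^i|t|$, and it vanishes if $4^i|t|>1$. These terms contribute at most $CM/n\le C\delta$ to $\|E[U^0]\|$. The terms containing $B'$ and $f_0$ contribute at most $CM^{1+\alpha}4^{-n}$, which is less than $\delta$ for large $M$. The remaining assertions follow directly from the formulas.
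\end{proof}

Consider the problem
\begin{equation}\label{pulse}
E[U]=\phi(t,U)+\gamma(t,x)\quad\text{on }[-1,0],\qquad U(-1)=0,
\end{equation}
where $\phi$ is globally Lipschitz in $u$ and $u\phi\le0$. The derivative of $f_0+\phi$ in $u$ is bounded above. Hence the solution is unique, and it depends continuously, in $C([-1,0],L^2)$, on $\gamma\in L^2(-1,0;L^2)$.

\begin{lemma}\label{pulses}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, and for every $\eps>0$, there are $\phi$ and $\gamma$ such that $\|\gamma(t)\|\le\eps$ for all $t$ and the solution of \eqref{pulse} satisfies $\|U(0)\|_{H^s}>1/\eps$. The function $\phi$ is smooth, nonpositive, bounded together with its derivatives, and vanishes if $t\le-1/2$ or $u\le1/\eps$. Moreover, $|\phi_u|\le\eps h(|u|)$ in case {\rm(a)}, $\phi_u\le0$ in case {\rm(b)}, and $\phi=0$ in case {\rm(c)}.
\end{lemma}

\begin{proof}
\emph{Case} (a). Necessarily $N\ge4$. We fix a small $\delta$ and use only levels $M\ge M_0$, where $M_0$ is large depending on $\delta$ and $\eps$. The constants $C$ and $c$ are independent of $\delta$ and $M$. We select a finite set $\cJ$ of levels and, for each $M\in\cJ$, a frequency $\mu=\mu_M$ and a time $t_*=t_*(M)$ such that
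\begin{equation}\label{par}
\mu^2\le\delta h(M/2),\qquad t_M:=4\mu^{-2}\log\mu\le t_*\le T/2 .
\end{equation}

If $N=4$, take $\cJ=\{M\}$, $\mu=r^{-3/s}$ and $t_*=t_M$. Then $\log\mu\le CM/\delta$ and $\mu^{-2}\le r^3$. Since $h$ is monotone and violates \eqref{C}, the ratio $M^{-1}\log h(M/2)$ is unbounded on the levels. So \eqref{par} holds for arbitrarily large $M$.

If $N\ge5$, choose $\theta>0$ with $s(\kappa+2\theta)<2\kappa$, and then $\eta>0$ with $(\kappa+\eta)/(\kappa+\theta)\le1-2\eta$. Put
\[
\mu_M^2=\min\{\delta h(M/2),M^{2\kappa/s}\},\qquad t_*=M^{-\kappa-\eta}.
\]
The failure of \eqref{C} implies that the series $\sum\mu_M^{2s}M^{-2\kappa}$, taken over all levels, diverges. The levels with $\mu_M^2<M^{\kappa+2\theta}$ contribute a finite amount. We can therefore choose $\cJ\subset[M_0,\infty)$ so that $\mu_M^2\ge M^{\kappa+2\theta}$ on $\cJ$ and
\begin{equation}\label{big}
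\delta^N\sum_{M\in\cJ}\mu_M^{2s}M^{-2\kappa}\quad\text{is as large as we please.}
\end{equation}
Then $t_M\le M^{-\kappa-\theta}$, and \eqref{par} holds.

Fix $\Theta\in C_c^\infty(-5,-1)$ with $\Theta\le0$ and $\Theta(y)=2y+3$ on $[-4,-2]$. For $M\in\cJ$ put $A(t)=Me^{\mu^2t}/100$ and
\[
\phi_M(t,u)=\rho(t/t_M)\,\mu^2A\,\Theta\Bigl(\frac{u-B}A\Bigr),\qquad
U^*=B+\rho(t/t_M)\,A\,(\sin\mu x_1-3).
\]
Let $\phi=\sum_{\cJ}\phi_M$. The function $\phi_M$ is supported in $M/2\le u\le2M$, and $|\partial_u\phi_M|\le C\mu^2$. Hence $|\phi_u|\le C\delta h(|u|)$. The values of $U^*$ also lie in $[M/2,2M]$, where $f_0$ is constant. A direct computation shows that
\[
e^*:=E[U^*]-\phi(t,U^*)
\]
vanishes unless $-t_M\le t\le-t_M/2$. On that interval $|e^*|\le C\mu^2A\le CM$.

Let $D=[-r,r]^N$, and let $U_M$ solve \eqref{pulse} with the force
\[
\gamma_M=E[U^0]-\phi(t,U^0)\quad\text{for }t<-t_*,\qquad\gamma_M=e^*\one_D\quad\text{for }t\ge-t_* .
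\]
Then $U_M=U^0$ up to time $-t_*$, and afterwards $|U_M|\le2M+CMt_*\le3M$. In particular $U_M$ never meets the support of $\phi_{M'}$ with $M'>M$.

On $[-t_*,0]\times D$, the difference $Z=U_M-U^*$ vanishes initially and satisfies $|Z|\le5M$. It solves $Z_t-\Delta Z=pZ$ with a bounded coefficient
\[
p(t,x)\le\ell(t):=C\sum_{M'\in\cJ,\ M'\le M}\mu_{M'}^2\one_{[-t_{M'},0]}(t).
\]
With $\xi=t_*^{-1/2}$, the comparison principle on this cylinder gives
\[
|Z(t,x)|\le5M\exp\Bigl(\int_{-t_*}^t(\xi^2+\ell)\Bigr)\sum_{i=1}^N\frac{\cosh\xi x_i}{\cosh\xi r}.
\]
Thus $|Z(0)|\le CM\exp(\int\ell-\xi r/2)$ on $\frac12D$. If $N\ge5$, then $\int\ell\le C\log^2M$ and $\xi r\ge\delta M^{\eta/2}$. If $N=4$, then $\int\ell\le C\log\mu$ and $\xi r\ge\mu^{1/3}/(2\sqrt{\log\mu})$. In both cases, as $M_0\to\infty$, we have $\mu r\ge\xi r\to\infty$ and $Z(0)=o(M)$ on $\frac12D$, uniformly for $M\in\cJ$.

On $\frac14D$, the second difference of $U_M(0)$ with step $\pi e_1/\mu$ therefore equals $-\frac M{25}\sin\mu x_1+o(M)$. By Plancherel's theorem, its $L^2$ norm is at most $C\mu^{-s}\|U_M(0)\|_{H^s}$. Hence
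\begin{equation}\label{lower}
\|U_M(0)\|_{H^s}\ge c\,\mu^sMr^{N/2}.
\end{equation}
If $N=4$, the right-hand side is $cM/r$, and $\|\gamma_M\|\le C\delta+CMr^2$. This completes the construction in that dimension.

Let $N\ge5$. If $t<-t_*(M)$ and $\phi_{M'}(t,\cdot)\not\equiv0$, then $t_{M'}\ge t_*(M)$, and so $M'\le M^{1-2\eta}$. In that case $|\phi_{M'}|\le CM'/|t|\le CM^{1+\kappa-\eta}$. Since the $\phi_{M'}$ have disjoint supports and $r^{N/2}\le M^{-1-\kappa}$, we get $\|\phi(t,U^0)\|\le CM^{-\eta}$ for such $t$. Also $\|e^*\one_D\|\le CM^{-\kappa}$. The times $T=T_M$ form a geometric progression, so \eqref{res} yields
\[
\sum_{M\in\cJ}\|\gamma_M(t)\|\le C\delta^{1/2}\sum_{T_M\ge|t|}\frac{|t|}{T_M}+C\sum_{M\in\cJ}(M^{-\eta}+M^{-\kappa})\le C\delta^{1/2}.
\]

Finally, translate each pair $(U_M,\gamma_M)$ by a vector $x_M$, and put $U=\sum_{\cJ}U_M$. With $F=f_0+\phi$, the function $U$ solves \eqref{pulse} for
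\[
\gamma=\sum\gamma_M+\Bigl(\sum F(U_M)-F(U)\Bigr).
\]
The bracket is bounded pointwise by a constant, independent of the $x_M$, times $\sum_{M\ne M'}\min\{|U_M|,|U_{M'}|\}$. Each $U_M$ has compact range in $L^2$. So the bracket tends to $0$ in $L^2$, uniformly in $t$, as the $x_M$ move apart. Each $U_M(0)$ belongs to $H^s$, since $(\partial_t-\Delta)U_M$ is bounded in $L^2$ and $s<2$. Hence, in the same limit, $\|U(0)\|_{H^s}^2\to\sum\|U_M(0)\|_{H^s}^2$. This sum is as large as we please by \eqref{lower} and \eqref{big}.

\emph{Case} (b). Take $U^0$ from Lemma \ref{bump} with $\|E[U^0]\|\le\eps$ and $M>2/\eps$. Take $\zeta\in C_c^\infty(M/2,M)$ with $0\le\zeta\le1/2$ and $\zeta\not\equiv0$. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(u)=1-\zeta(u)\sin^2nu$. As $n\to\infty$, the functions $\Psi(U^0(0))$ have a common compact support and converge weakly but not strongly in $H^1$. By Rellich's theorem they are unbounded in $H^s$. Fix $n$ with $\|\Psi(U^0(0))\|_{H^s}>1/\eps$.

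For $k\ge2$, the maps $\Psi^t(u)=u+\rho(kt)(\Psi(u)-u)$ are increasing diffeomorphisms of $\R$. Define
\[
\phi(t,\Psi^t(u))=k\rho'(kt)(\Psi(u)-u).
\]
This function has the required properties, because $\Psi(u)-u$ is nonincreasing, zero for $u\le M/2$ and constant for $u\ge M$. The function $\Psi^t(U^0)$ solves \eqref{pulse} with a force that equals $E[U^0]$ for $t\le-1/k$ and is bounded in $L^2$ uniformly in $k$. Replace this force by $0$ on $[-1/k,0]$. As $f_0+\phi$ is nonincreasing, the final value changes by $O(1/k)$ in $L^2$. By lower semicontinuity of the $H^s$ norm, it suffices to take $k$ large.

\emph{Case} (c). Take
\[
U=\delta\chi(x)\sum_{i=1}^n4^{-i}\rho(4^it)e^{-\pi^24^it}\sin(2^i\pi x_1).
\]
The functions $\rho'(4^it)$ have disjoint supports, and the terms of $\Delta U$ containing derivatives of $\chi$ are $O(\delta2^{-i})$. So $\|E[U]\|\le C\delta$, with $C$ independent of $n$. On the other hand, orthogonality on $[-1,1]^N$ gives $\|\partial_1^2U(0)\|\ge c\delta\sqrt n$.
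\end{proof}

\begin{theorem}\label{counter}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} there is a symbol $\sigma=(I,f_0+\varphi,g)$, with $\varphi$ independent of $x$, which belongs to $\cS$ for suitable $L$ and $K$ and has the following properties.
\begin{enumerate}
\item $|\varphi_u|\le h(|u|)$ in case {\rm(a)}, $\varphi_u\le0$ in case {\rm(b)}, and $\varphi=0$ in case {\rm(c)}.
\item $g$ is almost periodic in $L^2$, and $\varphi$ is periodic in $\tau$ on each bounded range of $u$. In case {\rm(a)}, $\varphi_u/h(|u|)$ is almost periodic in $L^\infty(\R)$.
\item $\varphi$ and $g$ are Lipschitz in $\tau$, with $|\varphi_\tau|\le|u|$ and $|g_\tau|\le g_*(x)$ for some $g_*\in L^2$.
\item The attractor of the averaged equation is $\{0\}$, but there are $\omega_n\to+\infty$ such that every full bounded $\sigma^{\omega_n}$-solution satisfies $\|u(0)\|_{H^s}>n$.
\end{enumerate}
Consequently, the set $\Sigma$ of translates of $\sigma$ satisfies {\rm(M)}, and the supremum in \eqref{usc} tends to $+\infty$ along $(\omega_n)$.
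\end{theorem}

\begin{proof}
Say that a symbol $\sigma'$ has property $(P_n)$ if $\|v\|_{H^s}>n$ for all $v\in\cK^{\sigma'}(0)$. By Proposition \ref{limit}(3) and lower semicontinuity, this property is \emph{open}: if $\sigma'_l\weakto\sigma'$ within some class $\cS$ and $\sigma'$ has $(P_n)$, then so does $\sigma'_l$ for large $l$.

We construct symbols $\sigma_n=(I,f_0+\varphi_n,g_n)$ with integer periods, starting from $\varphi_0=0$ and $g_0=0$. Each $\varphi_n$ will be globally Lipschitz, and each $g_n$ will have mean zero.

Given $\sigma_{n-1}$, let $\bar\varphi$ be the mean of $\varphi_{n-1}$. Take $\phi$, $\gamma$, $U$ from Lemma \ref{pulses}, with a value $\eps=\eps_n\le2^{-n}$ specified below. The energy estimate gives $\|U(t)\|\le\eps_n$. Put $\tilde\gamma=\gamma+\lambda U-\bar\varphi(U)$. Then $\|\tilde\gamma(t)\|\le\Lambda_{n-1}\eps_n$, where $\Lambda_{n-1}\ge1$ depends only on $\lambda$ and $\varphi_{n-1}$. The function $U$ is a solution for the symbol
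\[
\tilde\sigma=(I,\ f_0+\bar\varphi+\phi,\ \tilde\gamma).
\]
By cutting off and mollifying, we may assume that $\tilde\gamma\in C_c^\infty((-1,0)\times\R^N)$. This keeps the bound on $\tilde\gamma$ and, by continuous dependence, the inequality $\|U(0)\|_{H^s}>n$. Extend $\tilde\gamma$ by zero, and extend $\phi$ to an even function of $t$ that vanishes for $|t|\ge1$. By \eqref{energy}, a full bounded $\tilde\sigma$-solution vanishes for $t\le-1$. By uniqueness it equals $U$ on $[-1,0]$. So $\tilde\sigma$ has $(P_n)$.

For an integer $l\ge2$ put
\[
\varphi_n(\tau,u)=\varphi_{n-1}(\tau,u)+\sum_{j\in\mathbb Z}\phi(\tau/l-jl,u),\qquad
g_n(\tau)=g_{n-1}(\tau)+\sum_{j\in\mathbb Z}(-1)^j\tilde\gamma(\tau/l-jl).
\]
The new terms have period $2l^2$, and the one in $g_n$ has mean zero. As $l\to\infty$, the rescaled symbols $\sigma_n^l$ stay in one class $\cS$ and converge to $\tilde\sigma$. Indeed, the old terms converge to their means, and the pulses with $j\ne0$ move off to infinity. By openness, we can fix $l=\omega_n\ge n$ so that $\sigma_n^{\omega_n}$ has $(P_n)$. We also take $l$ so large that the $\tau$-derivatives of the new terms are bounded, respectively, by $2^{-n}|u|$ and by a function of $x$ with $L^2$ norm at most $2^{-n}$.

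There is $\delta_n\in(0,1)$ such that $(P_n)$ persists, at the frequency $\omega_n$, for every symbol $(I,f_0+\varphi,g)$ that belongs to some class $\cS$ and satisfies
\[
\varphi=\varphi_n\ \text{ for }u\le1/\delta_n,\qquad\sup_\tau\|g(\tau)-g_n(\tau)\|\le\delta_n .
\]
To see this, note that a sequence of such symbols, with tolerances tending to $0$, lies in a single class $\cS$ and converges to $\sigma_n$; so openness applies. We now specify the choice of $\eps_n$ by requiring $\Lambda_{n-1}\eps_n\le2^{-n}\min\{1,\delta_1,\dots,\delta_{n-1}\}$.

With this choice, $g_n$ converges uniformly in $L^2$ to an almost periodic function $g$ of mean zero. On each bounded range of $u$, the sequence $\varphi_n$ is eventually constant; let $\varphi$ be its limit. Properties (1)--(3) follow by summation, and $\sigma^{\omega_n}$ has $(P_n)$ for every $n$. Since $\bar g=0$, \eqref{energy} gives $\cA=\{0\}$. The last assertion follows from Proposition \ref{limit}(3) and Theorem \ref{exist}.
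\end{proof}

The symbol of case (a) belongs to $\cS_h$. It also shows that \eqref{C} is optimal for the two-sided classes. Indeed, $\cS_h^0$ is empty unless $h(r)\ge\lambda r^\alpha$, and in that case the symbol belongs to $\cS^0_{Ch}$. Taking $\alpha=0$ and $s=1$ in Theorems \ref{main} and \ref{counter}, we obtain the exact range of the theorem of \cite{AP}.

\begin{corollary}
Let $N\ge1$ and $\beta\ge0$. The attractors are upper-semicontinuous in $H^1(\R^N)$ as $\omega\to+\infty$, for all almost periodic data satisfying \eqref{ha}--\eqref{diss} with $\alpha=0$, $f$ independent of $x$ and $f_u\le C(1+|u|^\beta)$, if and only if $(N-4)\beta<8$. If $(N-4)\beta\ge8$, upper-semicontinuity fails even for some data with $a=I$ and $|f_u|\le C(1+|u|^\beta)$ that are Lipschitz in time. \qed
\end{corollary}

\begin{remark}
At the endpoint $\beta=8/(N-4)$, each attractor $\cA_\omega^\Sigma$ of the counterexample is bounded in $H^1$, so the blow-up is caused by the limit $\omega\to+\infty$. Indeed, let $t\ge T(R)+2$ and $w=(\lambda-\Delta)^{-1}(|g(\omega t)|+2\omega g_*)$. The maximum principle and \eqref{nash} give $|u|\le w+C$ on $[t-1,t]$. In \eqref{pi} we may thus take $p_i=2\|w\one_{\{w>2^{i-1}\}}\|$ for large $i$. Since $H^2\subset L^{2N/(N-4)}$, we get $\sum h_ip_i^2\le C(\omega)$, and \eqref{vH1} bounds $\|u(t)\|_{H^1}$.

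The counterexamples use infinitely many time scales. We do not know whether \eqref{C} can be relaxed for smooth periodic data.
\end{remark}

\end{document}
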